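\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[height=22cm, width=16cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{KdV integrability from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Witten--Kontsevich theorem.
By localization on the space of ordinary stable maps to~$\PP^1$, certain integrals over this space are
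Taylor coefficients of derivatives of the Witten free energy, after a substitution of variables.
Most of these integrals vanish for dimension reasons, and this forces the KdV equation.
The proof uses no matrix model, Hurwitz numbers, relative stable maps, double ramification cycles or asymptotic analysis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section1}
This note concerns the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdVeq}
\frac{\p u}{\p t_1}=u\frac{\p u}{\p t_0}+\frac1{12}\frac{\p^3u}{\p t_0^3}
\end{equation}
and its higher symmetries. In terms of the operator $L=\p_{t_0}^2+2u$, these are the flows
\begin{equation}\label{KdVhie}
\frac{\p L}{\p t_a}=\frac1{(2a+1)!!}\bigl[\bigl(L^{\frac{2a+1}2}\bigr)_+,L\bigr],\qquad a\ge1,
\end{equation}
where the subscript $+$ selects the differential part of a pseudodifferential operator~\cite{Dickey03}.
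They form the {\it KdV hierarchy}, normalized so that its first member is~\eqref{KdVeq}.

Let $\psi_1,\dots,\psi_n$ be the cotangent line classes on the moduli space $\M_{g,n}$ of stable curves, and put
\[
\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g=\int_{\M_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n},
\]
with the value $0$ when $2g-2+n\le0$. Such a number can be nonzero only if
\begin{equation}\label{dim}
a_1+\dots+a_n=3g-3+n.
\end{equation}
The {\it Witten free energy} is $\sum_{g\ge0}\F_g$, where
\[
\F_g=\sum_{n\ge0}\frac1{n!}\sum_{a_1,\dots,a_n\ge0}\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g\,t_{a_1}\cdots t_{a_n}.
\]

\smallskip

\noindent{\bf Witten's conjecture} (\cite{Wi91}).
{\it The series $u=\sum_{g\ge0}\p^2\F_g/\p t_0^2$ satisfies all the equations~\eqref{KdVhie}.}

\smallskip

In the same paper Witten obtained the values $\langle\tau_0^3\rangle_0=1$, $\langle\tau_1\rangle_1=\frac1{24}$ and, for $2g-2+n>0$,
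the {\it string} and {\it dilaton equations}
\begin{align}
\langle\tau_0\tau_{a_1}\cdots\tau_{a_n}\rangle_g&=\sum_{i:\,a_i>0}\Bigl\langle\tau_{a_i-1}\prod_{j\ne i}\tau_{a_j}\Bigr\rangle_g,\label{string}\\
\langle\tau_1\tau_{a_1}\cdots\tau_{a_n}\rangle_g&=(2g-2+n)\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g.\label{dilaton}
\end{align}

The conjecture is a theorem of Kontsevich~\cite{Ko92}. Most of its proofs have two substantial parts.
The first identifies the intersection numbers with data of another theory: ribbon graphs~\cite{Ko92,O02},
Hurwitz numbers~\cite{CLL08,ELSV01,KL07,KimLiu09,OP09}, Weil--Petersson volumes~\cite{Mir07}, or double ramification cycles~\cite{AIS21}.
The second solves that theory and carries the solution back.
For example, Kazarian and Lando~\cite{KL07} invert the ELSV formula and use the KP equation for Hurwitz numbers.
Yang~\cite{Yang26} takes a limit of the Toda equations for GUE correlators, by means of an asymptotic formula of
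Okounkov~\cite{O00} that rests on Kontsevich's ribbon graph identity.
Recently Blot, Lewa\'nski and Shadrin~\cite{BLS26} gave a very short deduction of the KdV equation from the {\it master relation} of
Blot, Sauvaget and Shadrin~\cite{BSS}. This is a tautological relation involving double ramification cycles, proved by localization on spaces of relative stable maps.

Our aim is a proof that needs no such intermediate theorem. Apart from the facts listed above, we use only the
commutativity of the KdV flows, Mumford's relation for the Hodge bundle~\cite{Mum83}, and the localization formula of
Graber and Pandharipande~\cite{GP99} for ordinary stable maps to~$\PP^1$.
Localization produces a substitution for the variables~$t_a$, under which the error term of the KdV equation
contains only monomials of weight at most~$2$, for a suitable weight.
On the other hand, if the equation first failed in genus~$g$, we could arrange for a monomial of weight $g+1$ to appear.
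So $g\le1$, and there the string and dilaton equations suffice.
The substitution involves Hodge integrals of every genus, but only its genus~$0$ part has to be known.

The geometric devices in this argument come from earlier work.
Deriving relations from vanishing integrals over spaces of stable maps to~$\PP^1$ is the method of Faber and
Pandharipande~\cite{FP00,FP03} (see also~\cite{OP04}).
From their proof of the $\lambda_g$ conjecture~\cite[Section~1.4]{FP03} we take the linearization of $\OO(-1)$ that leaves only star-shaped graphs,
which goes back to Manin~\cite{Manin95}, and the device of separating markings by putting a psi-class at all of them but one.
Our integrand at the points over~$0$, and the cancellation of the Hodge classes there, are as in the proof of the master
relation~\cite{BSS}, whose degree one precursors are in~\cite{BS,LP11}.
Thus Lemma~\ref{lemmaweight} below is a numerical counterpart of that relation for ordinary stable maps, and the idea that a
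degree bound of this kind yields integrable equations is that of~\cite{BLS26,BS}.
What we add is the observation that in the lowest genus of a failure the relative conditions can be replaced by the explicit
descendant insertions~\eqref{phi}. These isolate a single coefficient of the error term.
Relative maps and double ramification cycles then become unnecessary, and there is no linear system to invert.

\smallskip

\noindent{\bf Organization of the paper.}
Section~\ref{section2} states the standard facts that we use. Section~\ref{section3} contains the proof, including the passage from the KdV equation to the whole hierarchy.

\section{Review of the KdV hierarchy and virtual localization}\label{section2}
None of the facts recalled in this section depends on Witten's conjecture.

\subsection{The KdV flows}
Write $\p_a=\p/\p t_a$, and denote $\p_0$ also by a prime.
Equation~\eqref{KdVhie} has the form $\p_au=K_a$ with $K_a\in\QQ[u,u',u'',\dots]$.
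Let $D_a$ be the derivation of this ring that commutes with $\p_0$ and sends $u$ to~$K_a$.
The derivations $D_a$ commute with each other~\cite[Chapter~1]{Dickey03}.

If $u^{(j)}$ is given degree $j+2$, then $K_a$ is homogeneous of degree $2a+3$.
Hence $K_a=\sum_{h=0}^aK_{a,h}$, where each monomial of $K_{a,h}$ contains exactly $2h+1$ derivatives.
The Poisson bracket of the symbols in~\eqref{KdVhie} gives the familiar dispersionless term
\begin{equation}\label{dispersionless}
K_{a,0}=\frac1{(2a+1)!!}\binom{a+\frac12}{a}(2u)^au'=\frac{u^a}{a!}\,u'.
\end{equation}
To keep track of the genus we set $K_a^\e=\sum_h\e^{2h}K_{a,h}$, so that $K_1^\e=uu'+\frac{\e^2}{12}u'''$.
This amounts to rescaling all the $t_a$ by~$\e$, so the flows still commute.
The commutativity of the first and the $a$th flow says that, whenever $\p_1u=K_1^\e(u)$, the series $Y=K_a^\e(u)$ solves the linearized equation
\begin{equation}\label{linearized}
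\p_1Y=(uY)'+\frac{\e^2}{12}Y'''.
\end{equation}

\subsection{Localization for stable maps to \texorpdfstring{$\PP^1$}{P1}}
Let $\CC^*$ act on $\PP^1$ with tangent weights $w_0=1$ and $w_\infty=-1$ at the fixed points.
In all formulas the equivariant parameter is set equal to~$1$, and degrees of classes are complex degrees.
The equivariant classes $\rho_0=[0]$ and $\rho_\infty=-[\infty]$ have degree one; $\rho_p$ restricts to $1$ at~$p$ and to $0$ at the other fixed point.
Let $\lambda_j$ be the Chern classes of the Hodge bundle $\mathbb E$ in genus~$h$, and put $\Lambda_h(w)=\sum_{j=0}^h(-1)^j\lambda_jw^{h-j}$.
Mumford's relation~\cite{Mum83} is
\begin{equation}\label{mumford}
\Lambda_h(1)\Lambda_h(-1)=(-1)^h.
\end{equation}

For $d\ge1$, the space $\M_{g,N}(\PP^1,d)$ of stable maps with connected domain is proper, of virtual dimension $2g-2+2d+N$.
An equivariant class of smaller degree has integral zero, since the integral is a polynomial of negative degree in the equivariant parameter.

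The fixed loci are indexed by connected graphs~$\Gamma$.
A vertex $v$ stands for a connected component $C_v$ of the preimage of $\{0,\infty\}$, which is a curve or a point.
It carries its image $p(v)$, its genus $g(v)$ and its set of markings $B(v)$. We write $\val(v)$ for the number of edges at~$v$.
An edge $e$ joins a vertex over $0$ to a vertex over~$\infty$, and stands for a rational component $C_e$ mapped by $x\mapsto x^{k_e}$.
We have $\sum k_e=d$ and $\sum g(v)+b_1(\Gamma)=g$.
Put $\M_\Gamma=\prod_v\M_{g(v),\val(v)+|B(v)|}$, reading unstable factors as points.
The localization formula~\cite[Section~4]{GP99} states that for every equivariant class~$\alpha$,
\begin{equation}\label{loc}
\int_{[\M_{g,N}(\PP^1,d)]^{\rm vir}}\alpha=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{\M_\Gamma}\alpha|_\Gamma\,
\prod_e\frac{(-1)^{k_e}k_e^{2k_e-1}}{(k_e!)^2}\prod_vN_v .
\end{equation}
Here, with $w=w_{p(v)}$, a stable vertex has
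\[
N_v=\frac{w^{\val(v)-1}\Lambda_{g(v)}(w)}{\prod_{e\ni v}(w/k_e-\psi_e)},
\]
and the psi-classes of its markings restrict to the usual ones. An unstable vertex has genus~$0$ and is of one of three kinds:
\begin{itemize}
\item one edge, of degree $k$, and no marking: $N_v=w/k$;
\item one edge, of degree $k$, and one marking: $N_v=1$, and the psi-class of the marking restricts to $-w/k$;
\item two edges, of degrees $k_1,k_2$, and no marking: $N_v=(1/k_1+1/k_2)^{-1}$.
\end{itemize}

Linearize $\OO(-1)$ with weights $c_0=-1$ and $c_\infty=0$.
Let $\pi$ be the universal curve and $f$ the universal map.
As $d\ge1$, the bundle $f^*\OO(-1)$ has no nonzero sections on any fiber of~$\pi$.
So $V=R^1\pi_*f^*\OO(-1)$ is an equivariant vector bundle of rank $g+d-1$.

\begin{lemma}[cf.~\cite{FP03,Manin95}]\label{lemmaeuler}
With the convention $0^0=1$, the top Chern class of $V$ restricts to
\begin{equation}\label{euler}
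c_{\rm top}(V)|_\Gamma=\prod_e\frac{(-1)^{k_e-1}(k_e-1)!}{k_e^{k_e-1}}\prod_vc_{p(v)}^{\val(v)-1}\Lambda_{g(v)}(c_{p(v)}).
\end{equation}
In particular it vanishes unless $\Gamma$ is a {\rm star}: a single vertex over~$0$, the {\rm center}, joined by one edge to each of the vertices over~$\infty$, the {\rm leaves}.
\end{lemma}
\begin{proof}
Let $\CC_v$ be the fiber of $\OO(-1)$ at $p(v)$. Cutting the domain into the pieces $C_v$ and $C_e$ gives the exact sequence
\[
0\to\bigoplus_v\CC_v\to\bigoplus_v\CC_v^{\oplus\val(v)}\to V|_\Gamma\to
\bigoplus_v(\mathbb E_v^\vee\otimes\CC_v)\oplus\bigoplus_eH^1(C_e,f^*\OO(-1))\to0 .
\]
The weights of $H^1(C_e,f^*\OO(-1))$ are $-j/k_e$ for $0<j<k_e$, and \eqref{euler} follows.
Since $c_\infty=0$, the product vanishes unless every vertex over $\infty$ has exactly one edge. A connected graph with this property is a star.
\end{proof}

\section{A short proof of Witten's conjecture}\label{section3}
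From now on we use the notation
\[
\F=\sum_{g\ge0}\e^{2g}\F_g,\qquad\cor{\tau_{a_1}\cdots\tau_{a_m}}=\p_{a_1}\cdots\p_{a_m}\F,\qquad u=\cor{\tau_0^2}.
\]
By~\eqref{dim} we may set $\e=1$ at any time. The series to be studied is
\begin{equation}\label{defW}
W=\sum_{g\ge0}\e^{2g}W_g:=\cor{\tau_0\tau_1}-\frac12\cor{\tau_0^2}^2-\frac{\e^2}{12}\cor{\tau_0^4}.
\end{equation}
Its derivative $W'=\p_1u-K_1^\e(u)$ is the error term of the KdV equation.

Consider the derivations
\[
S=\p_0-\sum_{a\ge0}t_{a+1}\p_a,\qquad\Delta=\p_1-\e\frac{\p}{\p\e}-\sum_{a\ge0}t_a\p_a .
\]
Equations \eqref{string} and~\eqref{dilaton} say that $S\F=t_0^2/2$ and $\Delta\F=-2\F+\e^2/24$.
Differentiating them, we get $Su=1$, $Su''=0$, $S\cor{\tau_0\tau_1}=u$, and
\begin{equation}\label{Delta}
\Delta\cor{\tau_{a_1}\cdots\tau_{a_m}}=(m-2)\cor{\tau_{a_1}\cdots\tau_{a_m}},\qquad m\ge1.
\end{equation}
Since $\Delta\e=-\e$, it follows that
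\begin{equation}\label{SW}
SW=\Delta W=0.
\end{equation}

The next two lemmas are well known (cf.~\cite{KL07,Wi91}). We include their proofs for completeness.

\begin{lemma}\label{lemmahierarchy}
If $W=0$, then $\p_au=K_a^\e(u)$ for all $a\ge1$.
\end{lemma}
\begin{proof}
Put $Y=\p_au-K_a^\e(u)$. As $u$ solves the KdV equation, both terms of $Y$ solve~\eqref{linearized}.
By~\eqref{Delta} we have $\Delta\p_au=\p_au$ and $\Delta u^{(j)}=ju^{(j)}$, so $\Delta Y=Y$. Eliminating $\p_1Y$ gives
\begin{equation}\label{eqY}
\Bigl(1+\e\frac{\p}{\p\e}+\sum_{b\ge0}t_b\p_b\Bigr)Y=(uY)'+\frac{\e^2}{12}Y'''.
\end{equation}
Suppose $Y\ne0$. Among its monomials $\e^{2g}t_{b_1}\cdots t_{b_n}$ choose one with $g$ least and, subject to this, with $n$ least.
Let $r\le n$ be the exponent of $t_0$ in it.
Since $u|_{\e=0}$ is $t_0$ plus terms of degree at least two, this monomial has the same coefficient on the right of~\eqref{eqY} as in $(t_0Y)'$.
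Therefore $1+2g+n=1+r$, and the monomial is~$t_0^n$.

But $Y$ vanishes at $\e=t_1=t_2=\dots=0$.
Indeed, \eqref{dim} and~\eqref{string} give $\langle\tau_b\tau_0^j\rangle_0=\delta_{j,b+2}$.
So on this line $u=t_0$ and $\p_au=t_0^a/a!$, and the latter equals $K_{a,0}(u)$ by~\eqref{dispersionless}. This contradiction shows that $Y=0$.
\end{proof}

Denote the Taylor coefficients of $W_g$ by $W_g[b_1,\dots,b_n]=\p_{b_1}\cdots\p_{b_n}W_g|_{t=0}$.
Applying \eqref{dim} to the three terms of~\eqref{defW}, we see that they vanish unless
\begin{equation}\label{dimW}
b_1+\dots+b_n=3g-2+n.
\end{equation}
In particular $W_g$ has no constant term.

\begin{lemma}\label{lemmalow}
We have $W_0=W_1=0$.
\end{lemma}
\begin{proof}
By~\eqref{SW}, a coefficient $W_g[b_1,\dots,b_n]$ with some $b_i\le1$ is a linear combination of coefficients of $W_g$ with $n-1$ entries.
So a nonzero coefficient of $W_g$ with $n$ least has all $b_i\ge2$, and \eqref{dimW} gives $1\le n\le3g-2$.
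For $g\le1$ the only candidate is $W_1[2]$. As $u$ vanishes at $t=0$, its square does not contribute, and
\[
W_1[2]=\langle\tau_0\tau_1\tau_2\rangle_1-\frac1{12}\langle\tau_0^4\tau_2\rangle_0=\frac2{24}-\frac1{12}=0.\qedhere
\]
\end{proof}

We come to the main step. Given positive integers $\nu_1,\dots,\nu_n$, $n\ge1$, define polynomials
\begin{equation}\label{phi}
\phi_1(y)=\prod_{j=1}^{\nu_1-1}(1-jy),\qquad\phi_i(y)=y\prod_{j=1}^{\nu_i-1}(1-jy)\quad(2\le i\le n).
\end{equation}
With $|\nu|=\nu_1+\dots+\nu_n$, they satisfy
\begin{equation}\label{phiprop}
\phi_i(1/k)=0\ \text{ for }1\le k<\nu_i,\qquad\phi_i(1/\nu_i)\ne0,\qquad\sum_{i=1}^n\deg\phi_i=|\nu|-1.
\end{equation}
Let $R=\QQ[[\e^2,q]][s_1,\dots,s_n]/(s_1^2,\dots,s_n^2)$. For $A\subset\{1,\dots,n\}$ write $s_A=\prod_{i\in A}s_i$, and define the {\it weight} of a monomial of $R$ by
\[
\operatorname{wt}(\e^{2g}q^ds_A)=g+d-\sum_{i\in A}\deg\phi_i .
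\]
We say that an element of $R$ has weight at most $c$ if all its monomials do. Such bounds add under multiplication.

\begin{lemma}\label{lemmaweight}
There are elements $T_k\in q^kR$, $k\ge1$, with
\begin{equation}\label{T0}
T_k|_{\e=0}=\frac{k^k}{k!}\,q^k\Bigl(-\frac1k+\sum_{i=1}^n\phi_i(1/k)\,s_i\Bigr),
\end{equation}
such that for all $m\ge2$ and $a_1,\dots,a_m\ge0$ the substitution
\begin{equation}\label{subst}
t_b\mapsto\sum_{k\ge1}k^b\,T_k,\qquad b\ge0,
\end{equation}
takes $\cor{\tau_{a_1}\cdots\tau_{a_m}}$ to an element of weight at most $1+|a|$, where $|a|=a_1+\dots+a_m$.
\end{lemma}

The substitution makes sense because, by~\eqref{dim}, our series have finitely many terms of each genus and each degree in the~$t_b$.

\begin{proof}
For $g\ge0$, $d\ge1$ and $A\subset\{1,\dots,n\}$, consider stable maps with markings $y_1,\dots,y_m$ and $x_i$, $i\in A$, and put
\[
I_{g,d,A}=(-1)^{g-1}\int_{[\M_{g,m+|A|}(\PP^1,d)]^{\rm vir}}c_{\rm top}(V)
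\prod_{l=1}^m\psi_{y_l}^{a_l}\,{\rm ev}_{y_l}^*\rho_0\,\prod_{i\in A}\phi_i(\psi_{x_i})\,{\rm ev}_{x_i}^*\rho_\infty .
\]
The terms of the integrand have degree at most $(g+d-1)+|a|+m+|A|+\sum_{i\in A}\deg\phi_i$, and the virtual dimension is $2(g+d-1)+m+|A|$. Hence
\begin{equation}\label{vanish}
I_{g,d,A}=0\quad\text{if}\quad\operatorname{wt}(\e^{2g}q^ds_A)>1+|a|.
\end{equation}

Now compute $I_{g,d,A}$ from \eqref{loc} and~\eqref{euler}.
Only stars contribute, with all the $y_l$ at the center and all the $x_i$ at the leaves.
Let the center have genus~$h_0$. Let the $j$th leaf, $1\le j\le r$, have edge degree~$k_j$, genus~$h_j$, and markings indexed by $B_j\subset A$, so that
\begin{equation}\label{stars}
k_1+\dots+k_r=d,\qquad h_0+h_1+\dots+h_r=g,\qquad B_1\sqcup\dots\sqcup B_r=A.
\end{equation}
The center is stable, because $m+r\ge3$. By~\eqref{mumford} its factor is
\[
\int_{\M_{h_0,m+r}}\frac{(-1)^{r-1}\Lambda_{h_0}(1)\Lambda_{h_0}(-1)\prod_l\psi_{y_l}^{a_l}}{\prod_j(1/k_j-\psi_j)}
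=(-1)^{h_0+r-1}k_1\cdots k_r\int_{\M_{h_0,m+r}}\frac{\prod_l\psi_{y_l}^{a_l}}{\prod_j(1-k_j\psi_j)} .
\]
The two factors of an edge of degree $k$ multiply to $-k^{k-1}/k!$.
A leaf with data $(k,h,B)$ contributes a number $\ell(k,h,B)$ that does not depend on the rest of the star, nor on $m$ and the~$a_l$. For unstable leaves,
\[
\ell(k,0,\emptyset)=-\frac1k,\qquad\ell(k,0,\{i\})=\phi_i(1/k),
\]
and for stable ones,
\[
\ell(k,h,B)=\int_{\M_{h,1+|B|}}\frac{\Lambda_h(-1)\Lambda_h(0)}{-1/k-\psi_e}\prod_{i\in B}\phi_i(\psi_{x_i}).
\]
Summing over stars with the factor $1/|\Aut\Gamma|$ is the same as summing over stars with ordered leaves with the factor $1/r!$. Collecting the signs, we obtain
\begin{equation}\label{starsum}
I_{g,d,A}=\sum_{r\ge1}\frac1{r!}\sum_{\eqref{stars}}\
\prod_{j=1}^r\Bigl((-1)^{h_j}\frac{k_j^{k_j}}{k_j!}\,\ell(k_j,h_j,B_j)\Bigr)
\int_{\M_{h_0,m+r}}\frac{\prod_l\psi_{y_l}^{a_l}}{\prod_j(1-k_j\psi_j)} .
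\end{equation}

Define
\[
T_k=\frac{k^k}{k!}\,q^k\sum_{h\ge0}\ \sum_{B\subset\{1,\dots,n\}}(-1)^h\,\ell(k,h,B)\,\e^{2h}s_B .
\]
By the definition of~$\F$, the substitution~\eqref{subst} takes $\cor{\tau_{a_1}\cdots\tau_{a_m}}$ to
\[
\sum_{g\ge0}\e^{2g}\langle\tau_{a_1}\cdots\tau_{a_m}\rangle_g+
\sum_{h_0\ge0}\sum_{r\ge1}\frac{\e^{2h_0}}{r!}\sum_{k_1,\dots,k_r\ge1}T_{k_1}\cdots T_{k_r}
\int_{\M_{h_0,m+r}}\frac{\prod_l\psi_{y_l}^{a_l}}{\prod_j(1-k_j\psi_j)} .
\]
The first sum has weight at most $1+|a|$, since its nonzero terms have $3g=|a|+3-m\le1+|a|$.
The second sum equals $\sum_{g,d,A}I_{g,d,A}\,\e^{2g}q^ds_A$ by~\eqref{starsum}, so it has weight at most $1+|a|$ by~\eqref{vanish}.

Finally, let $|B|\ge2$. Every $\phi_i$ with $i\ne1$ is divisible by~$y$, so all terms of $\prod_{i\in B}\phi_i(\psi_{x_i})$ have degree at least $|B|-1$.
This exceeds $\dim\M_{0,1+|B|}=|B|-2$. Thus $\ell(k,0,B)=0$, which proves~\eqref{T0}.
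\end{proof}

\begin{remark}
Here is a numerical illustration, not needed for the proof. Put all $s_i=0$.
From $\int_{\M_{1,1}}\lambda_1=\frac1{24}$ we get $T_1=-q+\frac1{24}\e^2q+O(\e^4)$, while $T_2=-q^2+O(\e^2)$.
The coefficient of $\e^2q^2$ in the image of $\cor{\tau_0\tau_1}$ is therefore
\[
-\frac1{24}\langle\tau_0^3\tau_1\rangle_0-4\langle\tau_0\tau_1\tau_2\rangle_1+\langle\tau_0^2\tau_1\tau_3\rangle_1+\langle\tau_0\tau_1^2\tau_2\rangle_1
=\frac{-1-8+3+6}{24}=0,
\]
as it must be for a monomial of weight~$3$.
\end{remark}

\begin{theorem}[Kontsevich~\cite{Ko92}]\label{thm1}
The series $\sum_{g\ge0}\p^2\F_g/\p t_0^2$ satisfies the KdV hierarchy~\eqref{KdVhie}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemmahierarchy} it is enough to show that $W=0$.
Suppose not, and let $g$ be least with $W_g\ne0$. Lemma~\ref{lemmalow} gives $g\ge2$. By~\eqref{dimW}, the expressions
\[
P_r(z_1,\dots,z_r)=\sum_{b_1,\dots,b_r\ge0}W_g[b_1,\dots,b_r]\,z_1^{b_1}\cdots z_r^{b_r},\qquad r\ge1,
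\]
are symmetric polynomials, and some $P_n$ is nonzero. Choose positive integers $\nu_1,\dots,\nu_n$ with $P_n(\nu_1,\dots,\nu_n)\ne0$.
Apply Lemma~\ref{lemmaweight} to these integers, and let $\widehat W\in R$ be the image of $W$ under~\eqref{subst}.

The images of $\cor{\tau_0\tau_1}$, $\cor{\tau_0^2}$ and $\cor{\tau_0^4}$ have weights at most $2$, $1$ and~$1$ respectively, and $\e^2$ has weight~$1$.
So, by~\eqref{defW}, the element $\widehat W$ has weight at most~$2$.

On the other hand $W_h=0$ for $h<g$, so the coefficient of $\e^{2g}$ in $\widehat W$ is
\[
\sum_{r\ge1}\frac1{r!}\sum_{k_1,\dots,k_r\ge1}P_r(k_1,\dots,k_r)\,\bigl(T_{k_1}\cdots T_{k_r}\bigr)\big|_{\e=0}.
\]
Let us extract from it the coefficient of $q^{|\nu|}s_1\cdots s_n$.
By~\eqref{T0}, the variables $s_1,\dots,s_n$ must come from $n$ different factors.
By~\eqref{phiprop}, the factor $T_k$ that supplies $s_i$ has $k\ge\nu_i$.
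Since $k_1+\dots+k_r=|\nu|$, all these inequalities are equalities and there are no other factors.
The $n!$ orderings of the factors cancel $1/n!$, and the coefficient is
\[
P_n(\nu_1,\dots,\nu_n)\prod_{i=1}^n\frac{\nu_i^{\nu_i}}{\nu_i!}\,\phi_i(1/\nu_i)\ne0 .
\]
Thus $\widehat W$ contains the monomial $\e^{2g}q^{|\nu|}s_1\cdots s_n$, whose weight is
\[
g+|\nu|-(|\nu|-1)=g+1\ge3 .
\]
This is a contradiction, so $W=0$.
\end{proof}

\end{document}
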